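\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{notation}{Notation}

\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ele}{l}
\DeclareMathOperator{\Eq}{Eq}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\POm}{\mathrm{P}\Omega}
\newcommand{\eps}{\varepsilon}
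\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\smalltitle}[1]{\par\medskip\emph{#1}\nopagebreak\par\smallskip}

\begin{document}

\title{Subgroups of small index and list decoding\\ of homomorphisms of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a finite group, let $H$ be a group, and let $\Lambda$ be the largest proportion of $G$ on which two different homomorphisms from $G$ to $H$ agree. We show that if $G$ is almost simple, then a map from $G$ to $H$ has agreement at least $\Lambda+\eps$ with at most $(2/\eps)^c$ homomorphisms, where $c$ is an absolute constant. This proves the conjecture of Babai, Black and Wuu on simple groups. The same bound holds when $G$ or $H$ is soluble. For arbitrary finite groups we show that there is no bound depending only on~$\eps$.
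\end{abstract}

\section{Introduction}

Throughout, $G$ is a finite group and $H$ is a group that need not be finite.

Two different homomorphisms from $G$ to $H$ agree only on a proper subgroup of~$G$. Hence $\Hom(G,H)$ is an error-correcting code, and the Hadamard codes are the best known examples. The list decoding problem asks how many codewords can be close to a given map $f\colon G\to H$.

\begin{notation}
For $A\subseteq G$ we write $\mu(A)=\lvert A\rvert/\lvert G\rvert$, and we also write $\mu$ for the uniform probability measure on $G^k$. Given maps $f,g\colon G\to H$, we put $\Eq(f,g)=\{x\in G\mid f(x)=g(x)\}$ and call $\mu(\Eq(f,g))$ their \emph{agreement}. The largest agreement of two different homomorphisms is denoted by $\Lambda=\Lambda_{G,H}$, with $\Lambda=0$ if there is only one homomorphism. Finally, $\cL(f,\rho)$ is the set of homomorphisms whose agreement with $f$ is at least~$\rho$.
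\end{notation}

The size of $\cL(f,\Lambda)$ is unbounded already for Hadamard codes, so the bound to look for is
\begin{equation}\label{eq-main}
\lvert\cL(f,\Lambda+\eps)\rvert\le(2/\eps)^c\qquad\text{for all $f\colon G\to H$ and all $0<\eps\le1$,}
\end{equation}
with $c$ independent of the groups. For binary Hadamard codes this bound underlies the algorithm of Goldreich and Levin \cite{GL}. The study of general homomorphism codes began with Grigorescu, Kopparty and Sudan \cite{GKS}. Dinur, Grigorescu, Kopparty and Sudan \cite{DGKS} proved \eqref{eq-main} for abelian $G$ and $H$, and Guo and Sudan \cite{GS} treated pairs of supersoluble groups. Babai, Black and Wuu \cite{BBW} proved \eqref{eq-main} for arbitrary $H$ when $G$ is abelian or alternating, and they conjectured that it holds for all finite simple groups~$G$. As far as we know, this conjecture has remained open, and so have the cases of soluble groups and of arbitrary finite groups.

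The purpose of this paper is to settle these three questions.

We use some bounds from the work of Ballester-Bolinches, Esteban-Romero and Jim\'enez-Seral \cite{BEJ}. With random generation in view, they control the maximal subgroups of small index of an almost simple group, and the outer automorphisms of its socle $S$, by a single parameter.

\begin{notation}
For a non-abelian simple group $S$, the smallest index of a proper subgroup of $S$ is denoted by $\ele(S)$. For an almost simple group $G$, the smallest size of a conjugacy class of non-trivial elements is denoted by $\kappa(G)$.
\end{notation}

Subgroups of small index also matter for codes. A homomorphism in the list is determined by a tuple of elements on which it agrees with $f$, as soon as the tuple generates a subgroup of index less than $1/\Lambda$. The size of the list is therefore governed by the subgroups of small index (Lemma~\ref{lemma-stop}). For an almost simple group the relevant indices are those up to $\kappa(G)$, and we prove that the number of subgroups with such an index is polynomial in $\ele(S)$ (Proposition~\ref{prop-count}). This gives our first result, which contains the conjecture of Babai, Black and Wuu.

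\begin{theorema}\label{th-simple}
There is an absolute constant $c$ such that \eqref{eq-main} holds for every almost simple group $G$ and every group~$H$.
\end{theorema}

The second result applies to all finite groups. In it the smallest index of a maximal subgroup takes the place of $1/\Lambda$.

\begin{theorema}\label{th-general}
There is an absolute constant $c$ with the following property. Let $N$ be the intersection of the kernels of all homomorphisms from $G$ to $H$. Suppose that $N\ne G$, and let $m$ be the smallest index of a maximal subgroup of $G/N$.
\begin{enumerate}
\item We have $\lvert\cL(f,1/m+\eps)\rvert\le(2/\eps)^c$ for all $f\colon G\to H$ and all $0<\eps\le1$.
\item If $G$ or $H$ is soluble, then \eqref{eq-main} holds.
\end{enumerate}
\end{theorema}

In general, $1/m$ cannot be replaced by $\Lambda$, even if $(2/\eps)^c$ is replaced by an arbitrary function of~$\eps$.

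\begin{theorema}\label{th-example}
For every $n\ge2$ there are finite groups $G$ and $H$ and a map $f\colon G\to H$ such that $\Lambda_{G,H}=1/124$ and $\lvert\cL(f,1/62)\rvert\ge n$.
\end{theorema}

\begin{remark}
The results of \cite{BBW} are stated for the affine homomorphisms $x\mapsto h\varphi(x)$, where $h\in H$ and $\varphi\in\Hom(G,H)$. This changes the list size by a factor of at most $1/\eps$. Indeed, given finitely many such maps with agreement at least $\eps$ with $f$, a proportion at least $\eps$ of them agree with $f$ at a common point $x_0$. The corresponding homomorphisms $\varphi$ are different, and they have the same agreements with $x\mapsto f(x_0)^{-1}f(x_0x)$.
\end{remark}

Logarithms are taken to the base~$2$. For the standard properties of groups of Lie type we refer to \cite{GLS} and \cite{KL}. We make no attempt to optimise the constants.

\section{Proofs}

Theorems~\ref{th-simple} and~\ref{th-general} rely on the classification of finite simple groups. When a map $f$ has been fixed, we write $A_\varphi=\Eq(f,\varphi)$. Note that $A_\varphi\cap A_\psi$ is contained in the subgroup $\Eq(\varphi,\psi)$. It is enough to bound the size of each finite subset of a list.

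Our first lemma is a form of the bucket splitting argument of \cite{BBW}.

\begin{lemma}\label{lemma-bucket}
Every finite set $\cL\subseteq\cL(f,\eps)$ has a subset $\cB$ with $\lvert\cB\rvert\ge\eps^2\lvert\cL\rvert/2$ such that $\lvert G:\Eq(\varphi,\psi)\rvert\le4/\eps^4$ for all $\varphi,\psi\in\cB$.
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality, the average of $\mu(A_\varphi\cap A_\theta)$ over $(\varphi,\theta)\in\cL^2$ is at least $\eps^2$. Fix $\theta$ for which the average over $\varphi$ is at least $\eps^2$. Let $\cB$ consist of the $\varphi$ with $\mu(A_\varphi\cap A_\theta)\ge\eps^2/2$. Then $\lvert\cB\rvert\ge\eps^2\lvert\cL\rvert/2$. For $\varphi,\psi\in\cB$, the subgroups $\Eq(\varphi,\theta)$ and $\Eq(\psi,\theta)$ have index at most $2/\eps^2$, and their intersection lies in $\Eq(\varphi,\psi)$.
\end{proof}

Random tuples from the sets $A_\varphi$ are also used in \cite{BBW}. Here we let the length of the tuple be a stopping time, so that no bound for this length is needed.

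\begin{lemma}\label{lemma-stop}
Let $\cB\subseteq\cL(f,\lambda+\eps)$ be finite with $\lvert\cB\rvert\ge2$. Let $\cM$ be a set of subgroups $M$ with $\mu(M)\le\lambda$. If $\Eq(\varphi,\psi)$ lies in a member of $\cM$ for all different $\varphi,\psi\in\cB$, then $\lvert\cB\rvert\le\lvert\cM\rvert/\eps$.
\end{lemma}

\begin{proof}
Call a tuple \emph{covered} if some member of $\cM$ contains all its entries. The empty tuple is covered. Let $X_k$ be the set of tuples $(x_1,\dots,x_k)$ that are not covered but for which $(x_1,\dots,x_{k-1})$ is covered. Then $\mu(X_k)\le\lvert\cM\rvert\lambda^{k-1}$, and each tuple of $X_k$ belongs to $A_\varphi^k$ for at most one $\varphi\in\cB$.

Fix $\varphi\in\cB$ and choose $x_1,x_2,\dots$ independently and uniformly in $A_\varphi$. No member of $\cM$ contains $A_\varphi$. Hence, with probability one, $(x_1,\dots,x_k)\in X_k$ for exactly one~$k$. Thus
\[1=\sum_{k\ge1}\frac{\mu(X_k\cap A_\varphi^k)}{\mu(A_\varphi)^k}\le\sum_{k\ge1}\frac{\mu(X_k\cap A_\varphi^k)}{(\lambda+\eps)^k}.\]
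Summing over $\varphi$ gives $\lvert\cB\rvert\le\lvert\cM\rvert\sum_{k\ge1}\lambda^{k-1}(\lambda+\eps)^{-k}=\lvert\cM\rvert/\eps$.
\end{proof}

For a finite group $J$, let $a(J)$ be the product of the orders of its abelian composition factors. The next lemma counts maximal subgroups through their cores, as in \cite{Lub}.

\begin{lemma}\label{lemma-max}
There is an absolute constant $c_0\ge1$ such that the following statements hold for every finite group $J$ and every $x\ge1$.
\begin{enumerate}
\item At most $c_0x^{5/2}$ maximal subgroups of $J$ of index at most $x$ have a given core.
\item The group $J$ has at most $c_0x^{5/2}\bigl(\log^2\lvert J\rvert+a(J)\log\lvert J\rvert\bigr)$ maximal subgroups of index at most~$x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Liebeck, Pyber and Shalev \cite{LPS} proved that a finite group has at most $c_0n^{3/2}$ core-free maximal subgroups of index $n$, with $c_0$ absolute. This gives (1).

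For (2) we count the possible cores $N$. Let $r\le\log\lvert J\rvert$ be the chief length of~$J$. If the primitive group $J/N$ has non-abelian socle, then $N$ is the intersection of the centralisers of one or two chief factors of $J$. This leaves at most $r^2$ possibilities. Otherwise the socle is an abelian chief factor $U=C/N$ with $C=C_J(U)$. There are at most $r$ possibilities for the $J$-module $U$, and it determines~$C$. If $N_0$ is the intersection of all the cores that correspond to $U$, then $C/N_0\cong U^\delta$ for some $\delta$. This module has at most $\lvert U\rvert^\delta\le a(J)$ maximal submodules.
\end{proof}

In the next two lemmas, $S$ is a simple group of Lie type over $\F_q$, of characteristic~$p$. We leave out the Tits group, and we regard $\Omega_{2k+1}(q)$ with $q$ even as a symplectic group. The natural module of $\PSU_n(q)$ is defined over $\F_{q^2}$, and for the Suzuki and Ree groups $q$ is an odd power of~$p$. We define $e=e(S)$ as follows.
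\[
\begin{array}{c|cccc}
S&\PSL_n(q)&\PSU_n(q)&\PSp_n(q)&\POm_n^\epsilon(q),\ n\ge6\\\hline
e&2n-2&2n-2&n&2n-6
\end{array}
\]
\[
\begin{array}{c|cccccccccc}
S&{}^2\!B_2&{}^2G_2&G_2&{}^3\!D_4&{}^2\!F_4&F_4&E_6&{}^2\!E_6&E_7&E_8\\\hline
e&3&4&6&10&11&16&22&22&34&58
\end{array}
\]
The centre of a Sylow $p$-subgroup of $S$ contains a subgroup of order $q$, namely the centre of a long root subgroup, whose normaliser is a parabolic subgroup of index $O(q^{e-1})$. The images of this subgroup under $\Aut S$ form at most two conjugacy classes of~$S$. Hence there is an absolute constant $c_1\ge1$ such that
\begin{equation}\label{eq-kappa}
\kappa(G)\le c_1q^e\qquad\text{whenever $S\le G\le\Aut S$.}
\end{equation}
The known values of $\ele(S)$, which are collected in \cite{BEJ}, show that $q^e\le\ele(S)^{O(1)}$. We also recall that $\lvert S:P\rvert\ge\lvert O_p(P)\rvert$ for every parabolic subgroup~$P$.

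\begin{lemma}\label{lemma-reductive}
For every $b$ there is a constant $C$, depending only on $b$, with the following properties. Every subgroup $J$ of $S$ of index at most $q^{be}$ satisfies $a(J)\le q^{Ce}$, and at most $q^{Ce}$ of these subgroups satisfy $O_p(J)=1$.
\end{lemma}

\begin{proof}
The implied constants in this proof depend only on~$b$. By a theorem of Kov\'acs and Robinson \cite{KR}, a finite completely reducible linear group of dimension $d$ can be generated by at most $3d/2$ elements. The same holds for a finite linear group $J$ of dimension $d$ in characteristic $p$ with $O_p(J)=1$, because $J$ is faithful on the direct sum of the composition factors of the module.

If the rank of $S$ is bounded, then $\lvert S\rvert\le q^{O(1)}$ and $S$ is linear of bounded dimension in characteristic~$p$. Both assertions follow. We may therefore assume that $S$ is classical and that its natural module $V$, over the field $F$, has dimension $n$ large with respect to~$b$. We replace $J$ by its preimage in the quasisimple classical group $\Omega(V)$, whose centre is a $p'$-group. Note that $n\le e\le2n$.

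A subspace of dimension or codimension $k\le n/2$ has at least $q^{kn/16}$ images under $\Omega(V)$. To see this, we may assume by duality that its dimension is~$k$. Take $j=\lceil k/4\rceil$ independent vectors in it. By Witt's lemma this tuple has at least $\lvert F\rvert^{j(n-j-3)}$ images, while a subspace of dimension $k$ contains only $\lvert F\rvert^{jk}$ tuples of length~$j$.

Hence there is $r=O(1)$ such that every $J$-invariant subspace has dimension at most $r$ or codimension at most~$r$. As $n>3r$, there is a largest invariant subspace $V_1$ of the first kind and a smallest invariant subspace $V_2$ of the second kind. The group $J$ is irreducible on $W=V_2/(V_1\cap V_2)$. If $S$ is not of linear type, then $V_2=V_1^\perp$, and $W$ inherits a non-degenerate bilinear or Hermitian form. Let $I(W)$ be the isometry group of this form, or $\GL(W)$ in the linear case. Let $Y$ be the group of all $y\in\Omega(V)$ that stabilise $V_1$ and $V_2$ and act trivially on~$W$. For these elements $y-1$ has rank at most $2r$, and so $\lvert Y\rvert\le q^{O(n)}$.

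The group $J^W$ induced by $J$ on $W$ is thus an irreducible subgroup of index $q^{O(n)}$ in $I(W)$. By Liebeck's bounds for the orders of the maximal subgroups of classical groups \cite{Lie} (see also \cite[Chapters~4 and~5]{KL}), in large dimension an irreducible subgroup of $I(W)$ of order greater than $\lvert I(W)\rvert^{2/3}$ either contains $\Omega(W)$, or else $W$ is symplectic, $q$ is even and the subgroup lies between $\Omega^\pm(W)$ and $\mathrm{O}^\pm(W)$ for some quadratic form. Consequently there are $q^{O(n)}$ possibilities for $(V_1,V_2,J^W)$, the group $J^W$ can be generated by four elements, and $a(J^W)\le q^{O(1)}$. In particular, $a(J)\le\lvert Y\rvert\,a(J^W)\le q^{O(n)}$.

Suppose that $O_p(J)=1$. Then $O_p(J\cap Y)=1$, so $J\cap Y$ is faithful on $V_1\oplus V/V_2$ and can be generated by $3r$ elements. The group $J$ is generated by these together with preimages of four fixed generators of $J^W$. Hence at most $\lvert Y\rvert^{3r+4}\le q^{O(n)}$ such groups correspond to each triple $(V_1,V_2,J^W)$.
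\end{proof}

The subgroups with $O_p(J)\ne1$ need not be boundedly generated. They are controlled by the next lemma, in which the exact value of $e$ matters.

\begin{lemma}\label{lemma-radical}
There is an absolute constant $c_2>0$ with the following property. Let $P$ be a parabolic subgroup of $S$, let $R=O_p(P)$, and let $R\le J\le P$. If $J$ centralises a non-trivial $J$-invariant section of $R$, then $\lvert S:J\rvert\ge c_2q^e$.
\end{lemma}

\begin{proof}
Write $\lvert R\rvert=q^d$. It is enough to show that $\lvert P:J\rvert\gg q^{e-d}$, with an absolute implied constant.

Suppose first that $d\ge e-1$. We may assume that $q>11$, and we claim that $\lvert P:J\rvert\ge(q-1)/3$. Suppose that this fails. The group $O^{p'}(P)/R$ is a central product, possibly empty, of quasisimple groups of Lie type whose proper subgroups have index greater than~$q$. Hence $J$ contains $O^{p'}(P)$. Let $UT\le P$ be a Borel subgroup, where $U$ is a Sylow $p$-subgroup and $T$ is an abelian $p'$-group. On each of its composition factors in $U$, the group $T$ induces a group of order at least $(q-1)/3$. This can be seen in the rank one groups $\SL_2(q^j)$, $\SU_3(q)$, ${}^2\!B_2(q)$ and ${}^2G_2(q)$. Therefore $J\cap T$ acts non-trivially, and so without non-trivial fixed points, on each of these factors. By coprime action it centralises no non-trivial invariant section of $R$. This contradiction proves the claim.

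Now suppose that $d\le e-2$. For the stabiliser of a subspace of dimension $k$, totally singular when there is a form, the value of $d$ is
\[k(n-k),\qquad k(2n-3k),\qquad k(n-2k)+\tbinom{k+1}2,\qquad k(n-2k)+\tbinom k2\]
in the linear, unitary, symplectic and orthogonal cases, respectively. In an exceptional group the smallest positive value of $d$ is $e-1$, apart from the value $16$ in $E_6(q)$ and the value $27$ in $E_7(q)$. From these values one checks that $P$ is maximal and that, up to automorphisms of $S$ and the isomorphisms $\PSL_4(q)\cong\POm_6^+(q)$ and $\PSU_4(q)\cong\POm_6^-(q)$, it appears in one of the three cases below.

\smalltitle{Stabilisers of points in linear groups}

Here $n\ge3$, $e-d=n-1$, and $R$ is the natural module for $\SL_{n-1}(q)$ or its dual. The $\F_qJ$-module $R$ has a trivial composition factor. Hence $J$ fixes a subspace $R_1$ and a non-zero vector of $R/R_1$. Such a pair has at least $q^{n-1}-1$ images under $\SL_{n-1}(q)$.

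\smalltitle{Stabilisers of singular points in orthogonal groups}

Here $n\ge6$, and $R$ is the natural orthogonal module of dimension $k=n-2\ge4$, with $e-d=k-2$. Since $J$ has a composition factor of dimension one on $R$, it fixes a proper non-zero subspace of dimension different from $k/2$. Passing to orthogonal complements and radicals, we find that $J$ fixes a non-zero subspace of dimension less than $k/2$ that is totally singular, non-degenerate, or a non-singular point. Each of these has $\gg q^{k-2}$ images under $\Omega_k^\epsilon(q)$.

\smalltitle{The remaining parabolic subgroups}

These are listed below. In each case $P/R$ has a quasisimple normal subgroup $X$ of the indicated type, and $X$ has no trivial composition factor on~$R$. Every proper subgroup of $X$ has index $\gg q^t$.
\[
\begin{array}{c|ccccccc}
S&\PSL_n,\ n\ge5&\Omega_7&\Omega_9&\POm_{10}^+&\POm_{12}^+&E_6&E_7\\\hline
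X&A_{n-3}&A_2&A_3&A_4&A_5&D_5&E_6\\
d&2n-4&6&10&10&15&16&27\\
e-d&2&2&2&4&3&6&7\\
t&n-3&2&3&4&5&8&16
\end{array}
\]
As $J/R$ cannot contain $X$, we obtain $\lvert P:J\rvert\gg q^t\ge q^{e-d}$.
\end{proof}

For every non-abelian simple group $S$, the group $\Out S$ has order at most $3\log\ele(S)$ and has at most $\log^3\ele(S)$ subgroups, by \cite[Theorems~A and~B]{BEJ}. It also has a subnormal series with at most five factors, all of them cyclic.

\begin{proposition}\label{prop-count}
There is an absolute constant $C$ such that every almost simple group $G$ with socle $S$ has at most $\ele(S)^C$ subgroups $J$ of index at most $\kappa(G)$, and all of them satisfy $a(J)\le\ele(S)^C$.
\end{proposition}

\begin{proof}
Put $l=\ele(S)$ and $\kappa=\kappa(G)$. We may disregard finitely many groups, in particular the sporadic groups and the Tits group. We first show that $\kappa\le l^{O(1)}$, that $S$ has $l^{O(1)}$ subgroups $J$ of index at most $\kappa$, and that these satisfy $a(J)\le l^{O(1)}$.

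\smalltitle{Alternating groups}

Let $S=\Alt(n)$ with $n=l$ large. The class of $3$-cycles gives $\kappa\le n^3/3<\binom n4$. By \cite[Theorem~5.2A]{DM}, the group $J$ lies between the pointwise and the setwise stabilisers of a set of at most three points. Hence there are $O(n^3)$ such subgroups, and $a(J)$ is bounded.

\smalltitle{Groups of Lie type}

The bounds for $\kappa$ and $a(J)$ follow from \eqref{eq-kappa} and Lemma~\ref{lemma-reductive}. Given $J$, choose $P$ minimal among the parabolic subgroups that contain $J$, allowing $P=S$. Put $R=O_p(P)$ and $J_1=JR$.

The number of conjugacy classes of parabolic subgroups is at most $2^e$, so there are $l^{O(1)}$ possibilities for~$P$. Fix a Levi complement $L$ of $P$. Then $J_1=R(J_1\cap L)$. By the Borel--Tits theorem and the minimality of $P$, we have $O_p(J_1\cap L)=1$. Moreover, $\lvert S:J_1\cap L\rvert=\lvert S:J_1\rvert\lvert R\rvert\le\kappa^2$. Lemma~\ref{lemma-reductive} now shows that there are $l^{O(1)}$ possibilities for~$J_1$.

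Suppose that $J\ne J_1$, and let $K$ be a maximal subgroup of $J_1$ that contains~$J$. Since $J_1=KR$, the image $V$ of $R$ in the primitive action of $J_1$ on the cosets of $K$ is a non-trivial normal $p$-subgroup. Hence $V$ is elementary abelian of order $\lvert J_1:K\rvert$. Take $1\ne v\in V$ and let $J_0=C_{J_1}(v)$. Then $R\le J_0$ and $\lvert J_1:J_0\rvert<\lvert V\rvert$. By Lemma~\ref{lemma-radical},
\[\lvert S:K\rvert>\lvert S:J_0\rvert\ge c_2q^e.\]
Together with \eqref{eq-kappa}, this gives $\lvert K:J\rvert\le c_1/c_2$. Thus $J$ is obtained from $J_1$ by passing to a maximal subgroup a bounded number of times. All subgroups along the way have index at most $\kappa$ in $S$. By Lemma~\ref{lemma-max}~(2), there are $l^{O(1)}$ choices at each step.

\smalltitle{Almost simple groups}

Finally, let $J\le G$ have index at most~$\kappa$. Then $\lvert S:J\cap S\rvert\le\kappa$, so there are $l^{O(1)}$ possibilities for $J\cap S$, and $a(J)\le3a(J\cap S)\log l$. There are at most $\log^3l$ possibilities for $JS/S$, and this group can be generated by five cosets of~$S$. Each of them meets $J$ in a coset of $J\cap S$, for which there are at most $\kappa$ choices. These data determine~$J$.
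\end{proof}

\begin{remark}
In Proposition~\ref{prop-count}, the bound $\kappa(G)$ for the index cannot be replaced by $\kappa(G)^{1+\delta}$ for any $\delta>0$. For $G=\PSL_2(q)$ with $q=2^k$ we have $\kappa(G)=q(q-1)$, and a Sylow $2$-subgroup contains at least $2^{j(k-j)}$ subgroups whose index in $G$ is $2^j(q^2-1)$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{th-simple}]
Let $S$ be the socle of $G$ and put $D=4/\eps^4$. By Lemma~\ref{lemma-bucket}, it is enough to prove that $\lvert\cB\rvert\le D^{O(1)}$ whenever $\cB\subseteq\cL(f,\Lambda+\eps)$ is finite, $\lvert\cB\rvert\ge2$, and $\lvert G:\Eq(\varphi,\psi)\rvert\le D$ for all $\varphi,\psi\in\cB$.

Suppose first that all these subgroups $\Eq(\varphi,\psi)$ contain~$S$. A finite group with a subnormal series of length $k$ with cyclic factors has at most $D^{2k}$ subgroups of index at most~$D$. This follows by induction: if $N$ is the largest proper term of the series, then such a subgroup $K$ is determined by $K\cap N$, by the index of $KN$, and by one of at most $D$ cosets of $K\cap N$. Hence $G/S$ has at most $D^{10}$ subgroups of index at most $D$. Lemma~\ref{lemma-stop}, applied to the set of all $\Eq(\varphi,\psi)$ with $\varphi\ne\psi$ in $\cB$, gives $\lvert\cB\rvert\le D^{10}/\eps$.

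Suppose now that some $\Eq(\varphi,\psi)$ does not contain~$S$. Then $\ele(S)\le D$, and one of $\varphi$ and $\psi$ is injective. Composing it with conjugation by $h\in G\setminus\{1\}$, we get two different homomorphisms that agree on $C_G(h)$. Hence $1/\Lambda\le\kappa(G)$.

Let $\cM$ be the set of subgroups $M$ with $1/\Lambda\le\lvert G:M\rvert\le D$ that are maximal in some subgroup $J$ with $\lvert G:J\rvert<1/\Lambda$. For different $\varphi,\psi\in\cB$, every unrefinable chain of subgroups from $\Eq(\varphi,\psi)$ to $G$ passes through a member of~$\cM$. By Proposition~\ref{prop-count}, there are $D^{O(1)}$ possibilities for $J$, and $a(J)\le D^{O(1)}$. Also $\log\lvert J\rvert\le D^{O(1)}$, because $\lvert S\rvert\le\ele(S)!$ and $\lvert\Out S\rvert\le3\log\ele(S)$. Lemma~\ref{lemma-max}~(2) gives $\lvert\cM\rvert\le D^{O(1)}$, and Lemma~\ref{lemma-stop} completes the proof.
\end{proof}

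An arbitrary group can have any number of maximal subgroups of a given index. We will show that only a few of them are relevant to each member of the list.

\begin{proof}[Proof of Theorem~\ref{th-general}]
If two maximal subgroups $M$ and $M'$ of $G$ have different cores, then one of the cores supplements the other subgroup, and so $MM'=G$. In this case
\begin{equation}\label{eq-indep}
\mu(xM\cap yM')=\mu(M)\mu(M')\qquad\text{for all $x,y\in G$.}
\end{equation}

Put $D=4/\eps^4$. As before, for (1) it is enough to prove that $\lvert\cB\rvert\le D^{O(1)}$ whenever $\cB\subseteq\cL(f,1/m+\eps)$ is finite, $\lvert\cB\rvert\ge2$, and $\lvert G:\Eq(\varphi,\psi)\rvert\le D$ for all $\varphi,\psi\in\cB$. A maximal subgroup that contains one of these subgroups also contains $N$, so its index lies between $m$ and~$D$. In particular, $m\le D$.

Let $T$ be the set of elements of $G$ that lie in $A_\varphi$ for at least $\eps\lvert\cB\rvert/4$ members $\varphi$ of~$\cB$. The average of $\mu(A_\varphi\setminus T)$ over $\cB$ is at most $\eps/4$. Hence the set
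\[\cC=\{\varphi\in\cB\mid\mu(A_\varphi\cap T)\ge1/m+\eps/2\}\]
has at least $\lvert\cB\rvert/2$ elements. For $\psi\in\cC$, let $\cM_\psi$ be the set of all maximal subgroups of $G$ that contain $\Eq(\varphi,\psi)$ for some $\varphi\in\cC\setminus\{\psi\}$.

\smalltitle{The sets $\cM_\psi$ are small}

Fix $\psi\in\cC$. For $\varphi\in\cB$, the fibres of the map $x\mapsto\varphi(x)\psi(x)^{-1}$ are the left cosets of $\Eq(\varphi,\psi)$, so this map takes at most $D$ values. Each value of $f(x)\psi(x)^{-1}$ with $x\in T$ is taken by at least $\eps\lvert\cB\rvert/4$ of these maps. Therefore the fibres of $x\mapsto f(x)\psi(x)^{-1}$ divide $T$ into at most $s=4D/\eps$ sets~$T_i$.

Let $M\in\cM_\psi$ contain $\Eq(\varphi,\psi)$, where $\varphi\in\cC$. Each $A_\varphi\cap T_i$ lies in a single left coset $x_iM$. Hence
\[\sum_i\mu(T_i\cap x_iM)\ge\frac1m+\frac\eps2\ge\sum_i\mu(T_i)\mu(M)+\frac\eps2.\]
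Put $\eta=\eps/(2s)$. For some $i$, the inner product in $L^2(G,\mu)$ of $1_{T_i}$ with $1_{x_iM}-\mu(M)$ is at least~$\eta$. The functions $1_{xM}-\mu(M)$ have norm at most~$1$, and by \eqref{eq-indep} two of them are orthogonal when the cores are different. By Bessel's inequality, at most $\eta^{-2}$ cores occur for each~$i$. Lemma~\ref{lemma-max}~(1) now gives
\[\lvert\cM_\psi\rvert\le z,\qquad\text{where } z=c_0s\eta^{-2}D^{5/2}\le D^{O(1)}.\]

\smalltitle{Reduction to a single core}

Let $k$ be the smallest integer with $m^k\ge2z^2$. Then $m^k\le2Dz^2$. Call a tuple in $A_\psi^k$ \emph{good for $\psi$} if all members of $\cM_\psi$ that contain its entries have the same core. By \eqref{eq-indep}, the tuples that are good for $\psi$ have measure at least
\[m^{-k}-z^2m^{-2k}\ge m^{-k}/2.\]
Hence some tuple is good for all members of a set $\cD\subseteq\cC$ with $\lvert\cD\rvert\ge\lvert\cC\rvert/(4Dz^2)$.

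Let $\varphi$ and $\psi$ be different members of $\cD$. Every maximal subgroup that contains $\Eq(\varphi,\psi)$ contains the entries of this tuple and belongs to both $\cM_\varphi$ and~$\cM_\psi$. Its core is therefore determined by $\varphi$ alone, and also by $\psi$ alone. It follows that this core is the same for all pairs in~$\cD$. By Lemmas~\ref{lemma-stop} and~\ref{lemma-max}~(1), we have $\lvert\cD\rvert\le c_0D^{5/2}/\eps$. Consequently $\lvert\cB\rvert\le8Dz^2\lvert\cD\rvert\le D^{O(1)}$, and (1) is proved.

\smalltitle{Soluble groups}

If $G$ or $H$ is soluble, then so is $G/N$. It suffices to show that $\Lambda\ge1/m$; compare the formula for $\Lambda$ in \cite{Guo}. The group $G/N$ has a non-trivial soluble image in $\Sym(m)$, and hence a quotient of prime order $p\le m$. An element of order $p$ of $G/N$ has non-trivial image under some homomorphism to $H$, so $H$ has an element of order~$p$. Thus some homomorphism from $G$ to $H$ has kernel of index $p$, and its agreement with the trivial homomorphism is $1/p\ge1/m$.
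\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-example}]
Let $Q=\GL_5(2)$, let $W$ be its natural module of column vectors, and let $W^*$ be the dual module of row vectors. These modules are not isomorphic. We use the following known facts.
\begin{enumerate}
\item[(a)] $H^1(Q,W)=H^1(Q,W^*)=0$ (see \cite{Bell}).
\item[(b)] The epimorphism $\SL_5(\Z/4\Z)\to Q$ does not split (see \cite{Sah}).
\item[(c)] A proper subgroup of $Q$ of index less than $124$ is the stabiliser of a non-zero vector of $W$ or $W^*$. Indeed, these stabilisers are perfect of index $31$, and all other maximal subgroups have index at least $155$ (see \cite{Atlas}).
\end{enumerate}

\smalltitle{The group $G$}

Consider the triples $(g,a,b)$ in which $g\in\GL_5(\Z/4\Z)$, and $a$ and $b$ are matrices over $\F_2$ of sizes $5\times n$ and $n\times5$. They form a group under
\[(g,a,b)(g',a',b')=(gg'+2ab',\ ga'+a,\ bg'+b'),\]
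a rule that comes from multiplying the block matrices $\left(\begin{smallmatrix}g&a\\2b&1\end{smallmatrix}\right)$. Let $G$ be the quotient of this group by the central subgroup generated by $(-1,0,0)$.

Let $P$ be the kernel of the natural map $G\to Q$, and let $Z$ be the image of $\{(1+2z,0,0)\}$. As a $Q$-module, $Z$ is the space of $5\times5$ matrices over $\F_2$ modulo scalars, which is irreducible of dimension~$24$. We have $C_G(Z)=P$ and
\[G/Z=V\rtimes Q,\qquad\text{where } V=P/Z\cong W^n\oplus(W^*)^n.\]
The commutator of $(1,a,b)$ and $(1,a',b')$ is the class of $ab'+a'b$ in~$Z$. It follows that
\begin{equation}\label{eq-centraliser}
\lvert P:C_P(v)\rvert\ge32\qquad\text{for all $v\in P\setminus Z$.}
\end{equation}
Hence $Z=Z(P)=P'=\Phi(P)$, the group $G$ is perfect, and $Z$ is its unique minimal normal subgroup.

A subgroup of $G$ isomorphic to $Q$ would be a complement of~$P$. By (a), one of its conjugates would lie in $\GL_5(\Z/4\Z)/\{\pm1\}\cong\SL_5(\Z/4\Z)$, contrary to (b). Now a non-injective endomorphism of $G$ factors through $V\rtimes Q$. It is therefore trivial on $Q$, and so on the normal closure of $Q$, which is $V\rtimes Q$. We conclude that every non-trivial endomorphism of $G$ is an automorphism.

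\smalltitle{Subgroups of index less than $124$}

Let $K\le G$ with $\lvert G:K\rvert<124$, and put $P_0=K\cap P$. By (c), one of the following holds.
\begin{enumerate}
\item[(I)] $KP=G$. Then $P_0\cap Z$ is a submodule of $Z$ of index less than $124$, so $Z\le P_0$. Moreover, $P_0/Z$ is a submodule of $V$, so $\lvert P:P_0\rvert\in\{1,32\}$.
\item[(II)] $M=KP/P$ has index $31$ in $Q$, and $\lvert P:P_0\rvert\le2$. Then $Z=\Phi(P)\le P_0$.
\end{enumerate}
We claim that an automorphism $\alpha$ of $G$ that fixes $K$ pointwise is the identity.

Since $\alpha$ is trivial on $Z$, it is trivial on $G/C_G(Z)=Q$. Thus it induces an automorphism of the $Q$-module $V$ that preserves the commutator map $V\times V\to Z$. The image of $\alpha-1$ on $V$ has order at most $32$, so $\alpha$ is trivial on at least one of the homogeneous components $W^n$ and $(W^*)^n$. The commutator pairing between these components is non-degenerate, so $\alpha$ is trivial on~$V$.

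An automorphism that is trivial on $Z$ and on $G/Z$ is trivial on $P$, because $\Hom_Q(V,Z)=0$. In case (I) this applies to $\alpha$, and $\alpha=1$ because $G=KP$. In case (II), fact (a) provides $v\in P$ such that $\alpha$ and conjugation by $v$ coincide on $G/Z$. Both are trivial on $Z$, so they coincide on~$P$. Then $v$ centralises $P_0$, and $v\in Z$ by \eqref{eq-centraliser}. Hence $\delta(x)=\alpha(x)x^{-1}$ defines a cocycle $Q\to Z$ that vanishes on~$M$. The rule $xM-M\mapsto\delta(x)$ is a module homomorphism from the augmentation submodule of $\F_2[Q/M]$ to~$Z$. But $\F_2[Q/M]$ embeds in the group algebra of $W$ or $W^*$, whose radical layers are exterior powers of dimension at most~$10$. Therefore $\delta=0$, and the claim is proved.

\smalltitle{The group $H$}

Let $G$ act on $\widehat E=(W\oplus\F_2)^n$ by
\[(g,a,b)\cdot(w_i,t_i)_{i=1}^n=(gw_i,\ t_i+b_iw_i)_{i=1}^n,\]
where $b_i$ is the $i$th row of~$b$. Let $E$ be the submodule defined by $w_1+\dots+w_n=0$, and let $E_0$ be the trivial submodule defined by $w_1=\dots=w_n=0$. Then $E/E_0\cong W^{n-1}$. We put $H=E\rtimes G$.

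If $u\in E\setminus E_0$, then at least two of its components $w_i$ are non-zero. Hence $u$ has at least $4$ images under the subgroup $B=\{(1,0,b)\}$, all congruent modulo $E_0$. As $u+E_0$ has at least $31$ images under $G$, we obtain
\begin{equation}\label{eq-orbit}
C_E(B)=E_0\qquad\text{and}\qquad\lvert G:C_G(u)\rvert\ge124\quad\text{for all $u\in E\setminus E_0$.}
\end{equation}

\smalltitle{The bound $\Lambda\le1/124$}

Suppose that $\varphi,\psi\in\Hom(G,H)$ agree on a subgroup $K$ of index less than~$124$. We must show that $\varphi=\psi$. The composition of a homomorphism $G\to H$ with the projection $H\to G$ is trivial or an automorphism. In the first case the homomorphism itself is trivial, because $G$ is perfect, and in the second it is injective. As $K\ne1$, we may assume that both $\varphi$ and $\psi$ induce automorphisms of~$G$. These automorphisms are equal by the claim above. Composing with their inverse and changing $K$ accordingly, we may assume that they are the identity. Then $\varphi$ and $\psi$ differ by a cocycle $\gamma\colon G\to E$ that vanishes on~$K$.

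Let $\bar\gamma$ be the reduction of $\gamma$ modulo~$E_0$. Its restriction to $P$ is a $G$-homomorphism $P\to W^{n-1}$, so it vanishes on $Z$ and on~$B$. Suppose that this restriction is non-zero. Its kernel has index at least $32$ and contains $P_0$, so it equals $P_0$. Thus $B\le P_0$. For $x\in P$ and $y\in P_0$ we have $x^{-1}yx\in P_0$, and so $y\gamma(x)=\gamma(yx)=\gamma(x)$. By \eqref{eq-orbit}, this gives $\gamma(P)\subseteq E_0$, a contradiction.

Hence $\bar\gamma$ is a cocycle of $Q$, and it is a coboundary by (a). Since $\Hom(G,E_0)=0$, there is $u\in E$ with $\gamma(x)=xu-u$ for all $x\in G$. Now $K$ fixes $u$, so $u\in E_0$ by \eqref{eq-orbit}. Thus $\gamma=0$ and $\varphi=\psi$.

\smalltitle{The list}

Fix $0\ne w\in W$, and let $G_1$ be its stabiliser in $G$, of index~$31$. Let $y_i\in\widehat E$ have $i$th component $(w,0)$ and all other components zero. The stabiliser $K_i$ of $y_i$ is defined by $gw=w$ and $b_iw=0$. It lies in $G_1$ and has index $62$ in~$G$. Since $y_i+y_n\in E$, the maps
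\[\varphi_i(x)=\bigl((x-1)(y_i+y_n),\ x\bigr),\qquad1\le i\le n,\]
are homomorphisms from $G$ to~$H$. For $i\ne j$, the subgroup $\Eq(\varphi_i,\varphi_j)=K_i\cap K_j$ has index $124$. Hence the $\varphi_i$ are different and $\Lambda=1/124$.

For $x\in G_1$ we have $(x-1)y_n\in E_0$. We can therefore define $f\colon G\to H$ by $f(x)=((x-1)y_n,x)$ for $x\in G_1$ and $f(x)=1$ otherwise. Then $f$ agrees with $\varphi_i$ on $K_i$, and so $\varphi_1,\dots,\varphi_n\in\cL(f,1/62)$.
\end{proof}

\begin{remark}
The map $f$ above restricts to a homomorphism on $G_1$ that does not extend to~$G$. In this example $m=31$, so the lists are unbounded at agreement $1/(2m)$, while by Theorem~\ref{th-general} they are polynomially bounded at agreement $1/m+\eps$.
\end{remark}

\end{document}
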